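\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
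\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\Belyi}{Bely\u{\i}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title[A reciprocity law for triangle groups]{A reciprocity law for curves uniformized by congruence subgroups of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

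\begin{abstract}
We find the exact field of moduli of every Galois \Belyi\ map with group $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$, with and without its group action. Clark and Voight had located these fields up to quadratic extensions. The answer comes from a reciprocity law, given by an explicit Jacobi sum character, which holds for congruence subgroups of arbitrary level in arithmetic and nonarithmetic triangle groups alike. As an application, we list the $q$ for which $\PSL_2(\F_q)$ has a regular realization over $\Q$ with three branch points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

For an odd prime $p$, the cover $X(p)\to X(1)$ of modular curves is defined over $\Q$, but the action of $\PSL_2(\F_p)$ requires the field $\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$. The Weil pairing accounts for this square root. For Shimura curves the corresponding explanation is the reciprocity law for canonical models \cite{Shimura}. All but finitely many triangle groups are nonarithmetic, and their congruence covers are not Shimura curves. Our purpose is to supply a reciprocity law for them.

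Let $G$ be a finite group. A \defi{$G$-Galois \Belyi\ map} is a Galois cover $f:X\to\PP^1$ over $\Qbar\subset\C$, branched only above $0,1,\infty$, together with an identification of its deck group with $G$. Write $\Gamma_k=\Gal(\Qbar/k)$. The stabilizer in $\Gamma_\Q$ of the isomorphism class of such a map has a fixed field $M(X,f,G)$, the \defi{field of moduli}. If we forget the identification, we get a subfield $M(X,f)$. When $G$ has trivial center, these are the minimal fields of definition \cite{CH}.

For $G=\PSL_2(\F_q)$ or $\PGL_2(\F_q)$, Clark and Voight \cite[Theorem B]{CV} locate both fields up to extensions of degree at most $2$, which their theorem does not identify. The harder ambiguity concerns $M(X,f,G)$ for $G=\PSL_2(\F_q)$. Two generating triples of $G$ may lie in the same conjugacy classes and be conjugate under $\PGL_2(\F_q)$ but not under $G$. Rigidity does not say which elements of $\Gamma_\Q$ exchange them.

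\subsection*{Field of definition}

Let $q=p^r\geq 3$, let $G=\PSL_2(\F_q)$ or $\PGL_2(\F_q)$, and let $f$ be a $G$-Galois \Belyi\ map. Let $h_1,h_2,h_3\in G$, with $h_1h_2h_3=1$, be its monodromy at $0,1,\infty$, and let $a,b,c$ be their orders. Fix a prime $\fP$ of $\Qbar$ with residue field $\Fbar_p$. Lift the $h_i$ to matrices in $\SL_2(\Fbar_p)$ with product $1$, and let $u_i\in\Qbar$ be a root of unity of order prime to $p$ which reduces to an eigenvalue of the $i$th matrix. Put $t_i=u_i+u_i^{-1}$ and
\begin{equation}\label{eq:data}
\begin{gathered}
d=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4,\\
E=\Q(t_1^2,t_2^2,t_3^2,t_1t_2t_3),\qquad K=E(u_1^2,\,u_1t_2t_3).
\end{gathered}
\end{equation}
Let $\fp$ be the prime of $E$ below $\fP$. Write $\zeta_n=e^{2\pi i/n}$ and $\lambda_n=\zeta_n+\zeta_n^{-1}$, with $\zeta_\infty=1$. Then $E$ is the field $\Q(\lambda_a,\lambda_b,\lambda_c,\lambda_{2a}\lambda_{2b}\lambda_{2c})$, where any index equal to $p$ is replaced by $\infty$.

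Suppose that $\alpha=u_1^2\neq 1$. Then $K$ is a CM quadratic extension of $E$, so $\Gamma_E$ is generated by $\Gamma_K$ and complex conjugation $\sigma_\infty$. The group $\Gamma_K$ preserves the multiset
\[ \Theta=\{u_1u_2u_3,\ u_1u_2u_3^{-1},\ u_1u_2^{-1}u_3,\ u_1u_2^{-1}u_3^{-1}\}. \]
Let $N$ be the least common multiple of $2$ and the orders of the $u_i$. For a prime $\fl\nmid N$ of $K$, define
\begin{equation}\label{eq:J}
J(\fl)=s_2(\fl)\,\frac{\cG(\Theta)}{\Nm\fl\cdot\cG(\alpha)^2}.
\end{equation}
Here $\cG$ is a product of Gauss sums at $\fl$, one for each Frobenius orbit, normalized as in Section \ref{sec:gauss}. The factor $s_2(\fl)$ is the sign by which $\Frob_\fl$ acts on $t_2$, or on $t_1t_3$ if $t_2=0$. Frobenius elements are geometric throughout.

\begin{thma}
The residue field of $\fp$ is $\F_q$, and $M(X,f)=E^{\langle\Frob_p\rangle}$. The field $M=M(X,f,G)$ is as follows.
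\begin{enumerate}
\item If $G=\PGL_2(\F_q)$, in particular if $q$ is even, then $M=E$.
\item If $G=\PSL_2(\F_q)$ with $p$ odd and $p\mid abc$, then $M=E(\sqrt{p^*})$ for $r$ odd and $M=E$ for $r$ even.
\item If $G=\PSL_2(\F_q)$ and $p\nmid 2abc$, let $e=\pm1$ satisfy $q\equiv e\pmod{2a}$. Then $M$ is the field cut out by the unique character $\eps:\Gamma_E\to\{\pm1\}$ such that
\[ \eps(\sigma_\infty)=\leg{-d}{\fp}\qquad\text{and}\qquad \eps(\Frob_\fl)\equiv J(\fl)^{(q-e)/2}\pmod{\fP} \]
for all primes $\fl\nmid 2abcp$ of $K$.
\end{enumerate}
\end{thma}

The substance of the theorem is part (c). The other assertions follow from the work of Macbeath \cite{Macbeath}, as in \cite{CV}, once the sign of $t_1t_2t_3$ is retained. From (c) we obtain local information about $M$ in which no Gauss sums appear.

\begin{thmb}
Suppose that $G=\PSL_2(\F_q)$ and $p\nmid 2abc$.
\begin{enumerate}
\item For $\sigma\in\Gamma_\Q$, we have $\sigma(M)\subset\R$ if and only if $-d$ is a square modulo $\sigma\fp$.
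\item A prime $\fq\mid p$ of $E$ ramifies in $M$ if and only if
\[ \#\{\sigma\in\Gal(E/\Q):\sigma\fp=\fq\text{ and }\sigma(d)>0\} \quad\text{is odd.} \]
\item The extension $M/E$ is unramified at the primes not dividing $2abcp$. If $a,b,c$ are pairwise coprime, it is unramified at all primes not dividing $p$.
\end{enumerate}
\end{thmb}

Both degrees $[M:E]=1,2$ occur, and the coprimality hypothesis in (c) cannot be dropped (Section \ref{sec:examples}). Without it $M$ is still determined by Theorem A, but we give no closed formula for its discriminant at the primes dividing $2abc$.

Several special cases and ingredients have appeared before. The Hurwitz case $(2,3,7)$ is treated by Streit \cite{Streit} and D\v{z}ambi\'c \cite{Dzambic}. A recent instance of Theorem A(b) is due to Tiwari \cite{Tiwari}. Theorem B(a) is a reformulation of the reflexibility criterion of Hall and of Conder, Poto\v{c}nik, and \v{S}ir\'a\v{n} \cite{CPS}; see Jones \cite{Jones}. For $q=p$, the behavior of these covers at $p$ was studied through stable reduction by Bouw and Wewers \cite{BW,Wewers}.

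The appearance of Jacobi sums at the singular points of hypergeometric families is well known over cyclotomic fields. Galois-theoretic forms of Gauss's summation formula are given by Furusho \cite{Furusho} and by Asakura and Otsubo \cite{AO}. Golfieri Madriaga, Pacetti, and Rodriguez-Villegas \cite{GPR} compute the Frobenius traces of rank $2$ hypergeometric motives at primes of $\Q(\zeta_N)$. However, the restriction of $\eps$ to $\Gamma_{\Q(\zeta_N)}$ does not determine $\eps$. We need a formula over $K$, with its exact sign, and a Frobenius element of $K$ may exchange the local exponents at $1$ and at $\infty$.

\subsection*{Composite level}

We prove the reciprocity law before reducing modulo $\fP$, so it holds at every level, including levels which share factors with $2abc$.

Let $(a,b,c)$ be a hyperbolic triple with $a<\infty$. After reordering, this omits only $(\infty,\infty,\infty)$, which gives classical modular curves. Let $\Delta\subset\SL_2(\R)$ be the extended triangle group. It is generated by $-1$ and elements $\delta_a,\delta_b,\delta_c$ with traces $\lambda_{2a},\lambda_{2b},\lambda_{2c}$ and product $-1$. Take $u=(-\zeta_{2a},\zeta_{2b},\zeta_{2c})$, and define $E$, $K$, $J$ by \eqref{eq:data} and \eqref{eq:J}. Conjugate $\Delta$ into $\SL_2(\Z[u])$, as in \eqref{eq:normal} below, and let $\widehat\Delta$ be its closure in $\SL_2(\Z[u]\otimes\widehat\Z)/\{\pm1\}$. Each open subgroup $H\leq\widehat\Delta$ determines a congruence subgroup of $\Delta$, and hence a \Belyi\ map $X_H\to\PP^1$.

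\begin{thmc}
There is a homomorphism $\rho=(\rho_\fP)_\fP:\Gamma_E\to\prod_\fP\PGL_2(\Q(u)_\fP)$, whose image normalizes $\widehat\Delta$, with the following properties.
\begin{enumerate}
\item We have $\rho(\sigma_\infty)=\delta_a\delta_b-\delta_b\delta_a$.
\item For $\sigma\in\Gamma_K$ we have $\rho_\fP(\sigma)=\diag(\Psi_\fP(\sigma),1)$ in a basis where $\delta_a=\diag(\zeta_{2a},\zeta_{2a}^{-1})$. Here $\Psi_\fP$, for $\fP\mid p$, is the continuous character with $\Psi_\fP(\Frob_\fl)=J(\fl)$ for all $\fl\nmid Np$.
\item For every open $H\leq\widehat\Delta$ and every $\sigma\in\Gamma_E$, we have $\sigma(X_H)\cong X_{\rho(\sigma)H\rho(\sigma)^{-1}}$ as \Belyi\ maps.
\item If $H$ is normal with quotient $G$, then $\sigma\in\Gamma_E$ fixes $M(X_H,f,G)$ if and only if $\rho(\sigma)$ normalizes $H$ and induces an inner automorphism of $G$.
\end{enumerate}
\end{thmc}

In particular, all of these fields of moduli lie in the maximal abelian extension of $K$.

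\subsection*{Applications}

Upper bounds for fields of moduli produce regular realizations of groups. Theorem B also gives lower bounds, which show how far covers with three branch points can go.

\begin{thmd}
Let $q\geq4$ be a power of $p$. Then $\PSL_2(\F_q)$ is the Galois group of a regular extension of $\Q(z)$ with exactly three geometric branch points if and only if one of the following holds:
\begin{enumerate}
\item $q=p$ and $p\not\equiv\pm1\pmod{24}$;
\item $q=p^2$ and $p$ is inert in $\Q(\sqrt3)$ or in $\Q(\sqrt5)$;
\item $q=8$.
\end{enumerate}
\end{thmd}

The branch points are not assumed rational. The existence statement belongs to the classical theory of rigidity \cite{Shih,TGT,MM}. Our contribution is that the list is complete.

\subsection*{Organization}

Section \ref{sec:triples} collects the facts we need about trace triples. In Section \ref{sec:moduli} we construct $\rho$ and reduce the problem to a single character $\Psi$ of $\Gamma_K$. We compute $\Psi$ in Section \ref{sec:gauss} and describe its ramification in Section \ref{sec:hecke}. The four theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} contains examples.

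\section{Trace triples}\label{sec:triples}

In this section, we fix our conventions on signs. A \defi{triple} in a group is an ordered triple of elements with product $1$. Let $k$ be an algebraically closed field. For $u\in(k^\times)^3$, define $t_i$, $d$, $\alpha$, and $\Theta$ as in the introduction. Expanding the product gives
\begin{equation}\label{eq:dfactor}
d=\alpha^{-1}\prod_{\xi\in\Theta}(1-\xi).
\end{equation}

The following facts are classical; see Macbeath \cite{Macbeath}. Let $(g_1,g_2,g_3)$ be a triple in $\SL_2(k)$ with traces $t_1,t_2,t_3$. The traceless matrix $j=g_1g_2-g_2g_1$ satisfies
\begin{equation}\label{eq:j}
\det j=-d,\qquad jg_1=g_1^{-1}j,\qquad jg_2=g_2^{-1}j.
\end{equation}
The triple is irreducible if and only if $d\neq0$. In that case $1,g_1,g_2,g_1g_2$ is a basis of the matrix algebra, and the triple is conjugate to the one with
\begin{equation}\label{eq:normal}
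g_1=\begin{pmatrix}u_1&1\\0&u_1^{-1}\end{pmatrix},\qquad
g_2=\begin{pmatrix}u_2&0\\ t_3-u_1u_2-(u_1u_2)^{-1}&u_2^{-1}\end{pmatrix}.
\end{equation}
So an irreducible triple is determined up to conjugacy by its traces.

The \defi{invariant} of $u$ is $I(u)=(t_1^2,t_2^2,t_3^2,t_1t_2t_3)$. We have $I(u')=I(u)$ if and only if
\begin{equation}\label{eq:signs}
u_i'=s_iu_i^{e_i}\quad (i=1,2,3)\qquad\text{for some } s_i,e_i\in\{\pm1\}\text{ with }s_1s_2s_3=1.
\end{equation}
A triple in $\PGL_2(k)$ lifts to a triple in $\SL_2(k)$, uniquely up to an even number of sign changes. It therefore has a well-defined invariant.

\begin{lem}\label{lem:inv}
Two irreducible triples in $\PGL_2(k)$ are conjugate if and only if they have the same invariant. If $u,u'\in\Qbar^3$ consist of roots of unity of order prime to $p$ and $I(u)\equiv I(u')\pmod\fP$, then $I(u)=I(u')$.
\end{lem}

\begin{proof}
If the invariants agree, then by \eqref{eq:signs} the triples have lifts with the same traces. This gives the first statement. For the second, the relation \eqref{eq:signs} holds modulo $\fP$, with all $s_i=1$ if $p=2$. It then holds in $\Qbar$, since reduction is injective on roots of unity of order prime to $p$.
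\end{proof}

Now let $u\in\Qbar^3$ consist of roots of unity. Call $u$ \defi{admissible} if $d\neq0$ and at most one $t_i$ vanishes. Assume that $u$ is admissible, and define $E$ and $K$ by \eqref{eq:data}.

If $u_i^2$ has order $n\geq 2$, then $t_i=\pm(\zeta_{2n}^m+\zeta_{2n}^{-m})$ with $m$ prime to $2n$. Hence $\Q(t_i^2)=\Q(\lambda_n)$ and $t_i\in\lambda_{2n}\Q(\lambda_n)^\times$. This gives the description of $E$ in the introduction.

For $\sigma\in\Gamma_E$, the relation \eqref{eq:signs} holds with $u'=\sigma u$. The signs $s_i=s_i(\sigma)$ are determined by $\sigma(t_i)=s_it_i$ and $s_1s_2s_3=1$. The sign $e_i=e_i(\sigma)$ is then determined if $u_i^2\neq1$, and we set $e_i=1$ otherwise. Suppose that $\alpha\neq1$. If $e_1(\sigma)=1$, then $\sigma$ fixes $u_1^2$ and $u_1t_2t_3$, and permutes $\Theta$. If $e_1(\sigma)=-1$, then $\sigma$ moves $u_1^2$, unless $t_1=0$, in which case it negates $u_1t_2t_3\neq0$. So $\Gamma_K=\ker e_1$. Since $e_1(\sigma_\infty)=-1$, the field $K$ is a CM quadratic extension of $E$.

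\section{Fields of moduli}\label{sec:moduli}

In this section, we extend the monodromy representation to the arithmetic fundamental group and express the fields of moduli in terms of the extension.

Let $U=\PP^1\setminus\{0,1,\infty\}$, with coordinate $z$. Let $\Omega$ be the maximal extension of $\Qbar(z)$ unramified on $U$, taken inside the field of Puiseux series in $z$. Put $\pi=\Gal(\Omega/\Qbar(z))$. The action of $\Gamma_\Q$ on coefficients gives $\Gal(\Omega/\Q(z))=\pi\rtimes\Gamma_\Q$. The group $\pi$ is free profinite on the standard loops $\gamma_1,\gamma_2$ around $0,1$, and $\gamma_3=(\gamma_1\gamma_2)^{-1}$ is a loop around $\infty$. We have $\gamma_1(z^{1/n})=\zeta_nz^{1/n}$. With $\kappa$ the cyclotomic character and $\sim$ denoting conjugacy in $\pi$, we have \cite{Ihara}
\begin{equation}\label{eq:branch}
\sigma\gamma_1\sigma^{-1}=\gamma_1^{\kappa(\sigma)},\qquad
\sigma\gamma_i\sigma^{-1}\sim\gamma_i^{\kappa(\sigma)},\qquad
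\sigma_\infty\gamma_2\sigma_\infty^{-1}=\gamma_2^{-1}.
\end{equation}
A $G$-Galois \Belyi\ map corresponds to a surjection $\phi:\pi\to G$ up to inner automorphisms of $G$. The underlying \Belyi\ map corresponds to $\phi$ up to $\Aut(G)$. The conjugate by $\sigma\in\Gamma_\Q$ corresponds to $\phi^\sigma(\gamma)=\phi(\sigma^{-1}\gamma\sigma)$.

Let $u$ be admissible, and let $\fP\mid p$ be any prime of $\Qbar$, induced by an embedding $\Qbar\subset\Qbar_p$. Let $\cO$ be the ring of integers of $\Q_p(u)$. The matrices \eqref{eq:normal} define a continuous representation $\rho_0:\pi\to\SL_2(\cO)$ with $\gamma_i\mapsto g_i$. For $\sigma\in\Gamma_E$, let $s_\sigma:\pi\to\{\pm1\}$ be the character $\gamma_i\mapsto s_i(\sigma)$.

\begin{prop}\label{prop:rho}
The image of $\pi$ in $\PGL_2(\Qbar_p)$ has trivial centralizer. The projectivization of $\rho_0$ extends to a continuous homomorphism $\rho=\rho_\fP:\pi\rtimes\Gamma_E\to\PGL_2(\Q_p(u))$ such that
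\begin{equation}\label{eq:rho}
\rho_0(\sigma\gamma\sigma^{-1})=s_\sigma(\gamma)\,\rho(\sigma)\rho_0(\gamma)\rho(\sigma)^{-1}\qquad(\sigma\in\Gamma_E,\ \gamma\in\pi).
\end{equation}
It has the following further properties.
\begin{enumerate}
\item $\rho(\sigma_\infty)$ is the class of $j$.
\item If $\fP\nmid d$, then $\rho$ takes values in $\PGL_2(\cO)$.
\item If $\alpha\neq1$, there is a character $\Psi=\Psi_\fP$ of $\Gamma_K$ such that $\rho|_{\Gamma_K}=\diag(\Psi,1)$ in any basis where $g_1=\diag(u_1,u_1^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
An element of the centralizer conjugates each $g_i$ to $\pm g_i$, with an even number of minus signs. A minus sign forces $t_i=0$. By admissibility there are none, and Schur's lemma applies.

By \eqref{eq:branch}, the trace of $\rho_0(\sigma\gamma_i\sigma^{-1})$ is $\sigma(t_i)=s_i(\sigma)t_i$. Since an irreducible triple is determined by its traces, there is an element $\rho(\sigma)$ satisfying \eqref{eq:rho}. It is unique, so it is multiplicative in $\sigma$. Equation \eqref{eq:rho} gives its action on the basis $1,g_1,g_2,g_1g_2$, which shows that it is rational over $\Q_p(u)$ and continuous in $\sigma$. If $\fP\nmid d$, these four matrices span $\mathrm M_2(\cO)$. Then $\rho(\sigma)$ normalizes $\mathrm M_2(\cO)$, which proves (b).

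Part (a) follows from \eqref{eq:j} and \eqref{eq:branch}. If $\alpha\ne1$, then $g_1$ is diagonalizable and $\rho(\sigma)g_1\rho(\sigma)^{-1}=s_1(\sigma)g_1^{\kappa(\sigma)}=g_1^{e_1(\sigma)}$. This proves (c).
\end{proof}

Now let $G$, $f$, $u$, and $\fp$ be as in Theorem A, and let $\phi$ be the monodromy of $f$. The group $G$ is irreducible and not dihedral, so $\fP\nmid d$ and $u$ is admissible. The fixed points on $\PP^1(\Fbar_p)$ of the elements of order $p$ in $G$ make up $\PP^1(\F_q)$. It follows that in $\PGL_2(\Fbar_p)$ the group $G$ has trivial centralizer and has normalizer $\PGL_2(\F_q)$. Recall also that $\Aut(G)$ is generated by $\PGL_2(\F_q)$ and the field automorphisms.

After a conjugation, the reduction $\bar\rho$ of $\rho$ restricts to $\phi$ on $\pi$. So $\bar\rho$ takes values in $\PGL_2(\F_q)$, and it induces a character
\[ \eps:\Gamma_E\to\PGL_2(\F_q)/G\subseteq\{\pm1\}. \]

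\begin{prop}\label{prop:moduli}
The residue field of $\fp$ is $\F_q$, we have $M(X,f)=E^{\langle\Frob_p\rangle}$, and $M(X,f,G)$ is the extension of $E$ cut out by $\eps$. In the situation of Theorem \textup{A(c)}, we have
\begin{equation}\label{eq:eps}
\eps(\sigma_\infty)=\leg{-d}{\fp},\qquad \eps(\sigma)\equiv\Psi(\sigma)^{(q-e)/2}\pmod\fP\quad\text{for }\sigma\in\Gamma_K.
\end{equation}
\end{prop}

\begin{proof}
The field automorphism $x\mapsto x^{p^n}$ of $G$ replaces $u$ by $u^{p^n}$. By Lemma \ref{lem:inv}, it is induced by an element of $\PGL_2(\Fbar_p)$ if and only if $\Frob_p^n$ is trivial on $E$. Such an element would act on $\PP^1(\F_q)$ as $x\mapsto x^{p^n}$, and in particular fix $0,1,\infty$. So it exists if and only if $r\mid n$. Hence $\fp$ has residue degree $r$.

By \eqref{eq:branch}, passing from $\phi$ to $\phi^\sigma$ replaces $u$ by $\sigma^{-1}u$. By Lemma \ref{lem:inv}, $\phi^\sigma$ is conjugate to $\phi$ under $\PGL_2(\F_q)$ if and only if $\sigma|_E=1$. Likewise it is conjugate under $\Aut(G)$ if and only if $\sigma|_E\in\langle\Frob_p\rangle$. For $\sigma\in\Gamma_E$, the unique conjugating element is $\bar\rho(\sigma)^{-1}$, which lies in $G$ if and only if $\eps(\sigma)=1$.

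Suppose now that $G=\PSL_2(\F_q)$ and $p\nmid2abc$. The lifts of the $h_i$ lie in $\SL_2(\F_q)$, so $\bar\rho(\sigma_\infty)$ is represented by a matrix over $\F_q$ of determinant $-d$. Let $T\leq\PGL_2(\F_q)$ be the subgroup fixing each of the two fixed points of $h_1$. It is cyclic of order $q\mp1$, and $T\cap G=T^2$. Since $h_1\in T^2$ has order $a$, we have $\#T=q-e$. For $\sigma\in\Gamma_K$, the element $\bar\rho(\sigma)$ lies in $T$ and the ratio of its eigenvalues is $\Psi(\sigma)$ modulo $\fP$. This gives \eqref{eq:eps}.
\end{proof}

\section{Gauss sums and hypergeometric sheaves}\label{sec:gauss}

In this section, we compute $\Psi$.

\begin{thm}\label{thm:Psi}
Let $u$ be admissible with $\alpha\neq1$, and let $\fP\mid p$ be any prime. For every prime $\fl\nmid Np$ of $K$, the character $\Psi_\fP$ is unramified at $\fl$ and $\Psi_\fP(\Frob_\fl)=J(\fl)$.
\end{thm}

Let $k$ be the residue field of $\fl$. It has odd characteristic $\ell$ and cardinality $Q=\Nm\fl$. Choose a prime $\fL\mid\fl$ of $\Qbar$, with residue field $\bar k$, and a nontrivial additive character $\psi$ of $k$. Let $k_n\subset \bar k$ be the extension of $k$ of degree $n$. If $\xi=e^{2\pi i\beta}$ satisfies $\xi^{Q^n}=\xi$, let $\chi_\xi$ be the character of $k_n^\times$ with $\chi_\xi(x)\equiv x^{-\beta(Q^n-1)}\pmod\fL$, and put
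\[ \cG_n(\xi)=-\sum_{x\in k_n^\times}\chi_\xi(x)\psi(\Tr x). \]
Thus $\cG_n(1)=1$. Call a multiset $S$ of roots of unity of order prime to $\ell$ \defi{stable} if $S^Q=S$. Decompose such an $S$ into orbits $\{\xi,\xi^Q,\dots,\xi^{Q^{n-1}}\}$, and let $\cG(S)$ be the product of the $\cG_n(\xi)$, one for each orbit. We abbreviate $\cG(\{\xi\})$ to $\cG(\xi)$. This completes the definition \eqref{eq:J}.

We use the following standard facts. The Hasse--Davenport relation says that $\cG_{mn}(\xi)=\cG_n(\xi)^m$. The restriction of $\chi_\xi$ from $k_2^\times$ to $k^\times$ is $\chi_{\xi^{1+Q}}$. Finally, for characters of $k^\times$ we have
\begin{equation}\label{eq:gauss}
\cG(S)\cG(S^{-1})=\chi_{\prod S}(-1)\,Q^{\#S}\ \text{ if }1\notin S,\qquad
\chi_{w^2}(-1)=w^{Q-1}\ \text{ if }w^{Q-1}=\pm1.
\end{equation}

Sheaves will have coefficients in $\Qbar_p$. A tame sheaf on $U_k$ gives a representation of the tame Galois group of $k((z))$. That group contains the inertia generator $z^{1/n}\mapsto\zeta_nz^{1/n}$, and the geometric Frobenius $\Phi_z$ which fixes every $z^{1/n}$. By the \defi{local eigenvalues} at a point we mean those of the inertia generator there. With our normalization, the Kummer sheaf $\cL_\xi(z)$ with trace function $\chi_\xi(z)$ has local eigenvalue $\xi$ at $0$, and $\Phi_z$ acts on it trivially.

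\begin{lem}\label{lem:compare}
Let $\cF$ be a tame lisse sheaf of rank $2$ on $U_k$ whose local eigenvalues at $0,1,\infty$ are $w_iu_i^{\pm1}$ for $i=1,2,3$, where $w_1=u_1$ and $w_1w_2w_3=1$. Let $m_+$ and $m_-$ be the eigenvalues of $\Phi_z$ on the lines with local eigenvalue $\alpha$ and $1$ at $0$. Then $\Psi$ is unramified at $\fl$, and $\Psi(\Frob_\fl)=m_+/m_-$.
\end{lem}

\begin{proof}
Let $R$ be the ring of integers of $K_\fl$, and let $D\leq\Gamma_K$ be the decomposition group of $\fL$. By the specialization theory of the tame fundamental group \cite[Expos\'e XIII]{SGA1}, $\cF$ extends to a lisse sheaf on $U_R$. Its generic fiber is a representation of $\pi\rtimes D$ with the same local eigenvalues.

Twist the restriction to $\pi$ by the character $\gamma_i\mapsto w_i^{-1}$. We obtain a triple in $\SL_2$ with traces $t_i$, so after conjugation this twist is $\rho_0$. The projective image of $\pi$ has trivial centralizer. Hence the projectivization of the generic fiber equals $\rho$ on all of $\pi\rtimes D$.

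By Abhyankar's lemma, the restriction of the extended sheaf to $R((z))$ has the form $(\cL_\alpha(z)\otimes V_+)\oplus V_-$, with $V_\pm$ lisse of rank $1$ on $\operatorname{Spec}R[[z]]$. So $D$ acts on the two lines through unramified characters, whose values on Frobenius are $m_\pm$.
\end{proof}

To produce such sheaves we use twisted forms of Katz's hypergeometric sheaves. Their trace functions are hypergeometric sums over \'etale algebras, as in Beukers \cite{Beukers}. Let $A=\{A_+,A_-\}$ be a stable pair. If $A_+^Q=A_+$, put $L_A=k\times k$ and $\chi_A=\chi_{A_+}\times\chi_{A_-}$. Otherwise put $L_A=k_2$ and $\chi_A=\chi_{A_+}$. Let $B$ be a second stable pair, disjoint from $A$. On the four-dimensional torus $V$ over $k$ with $V(k)=L_A^\times\times L_B^\times$, let $\cL$ be the rank $1$ sheaf with trace function
\[ \chi_A(x)\chi_B(y)^{-1}\psi(\Tr x-\Tr y). \]
Let $\mu:V\to\Gm$ be the map $\mu(x,y)=\Nm x/\Nm y$.

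\begin{prop}[{Katz \cite[Theorems 8.4.2 and 8.4.11]{Katz}}]\label{prop:katz}
We have $R^i\mu_!\cL=0$ for $i\neq3$. The sheaf $\cH(A,B)=R^3\mu_!\cL$ is lisse of rank $2$ and tame on $U$, and its stalk at $1$ is the space of inertia invariants. Its local eigenvalues at $0,1,\infty$ are
\[ A,\qquad \{1,\ B_+B_-/(A_+A_-)\},\qquad B^{-1}. \]
\end{prop}

Katz treats the case $L_A=L_B=k\times k$. The assertions are geometric, and the general case becomes that one over $k_2$.

\begin{lem}\label{lem:mellin}
Suppose that $A_+\neq A_-$ and $A_+^Q=A_+$. On the line of $\cH(A,B)$ with local eigenvalue $A_+$ at $0$, the element $\Phi_z$ acts by
\[ \pm\chi_B(-1)\,\cG(A_-/A_+)\,\cG(A_+B^{-1}). \]
The sign is $+$ if $L_B=k\times k$ and $-$ otherwise.
\end{lem}

\begin{proof}
Put $\cH'=\cH(A,B)\otimes\cL_{A_+}(z)^{-1}$. We want the Frobenius eigenvalue on the inertia invariants of $\cH'$ at $0$. The direct image of $\cH'$ on $\mathbb A^1$ has no nonzero sections with finite support. So the excision sequence embeds these invariants in $H^1_c(\mathbb G_{m,\bar k},\cH')$.

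We have $H^i_c(\mathbb G_{m,\bar k},\cH')=H^{i+3}_c(V_{\bar k},\cL\otimes\mu^*\cL_{A_+}^{-1})$. By the K\"unneth formula, this has dimension $1$ for $i=1$ and vanishes otherwise. By the trace formula, the eigenvalue is
\[ \sum_{x\in L_A^\times}\frac{\chi_A(x)}{\chi_{A_+}(\Nm x)}\psi(\Tr x)\ \cdot\sum_{y\in L_B^\times}\frac{\chi_{A_+}(\Nm y)}{\chi_B(y)}\psi(-\Tr y). \]
The first factor is $\cG(1)\cG(A_-/A_+)$. Replacing $y$ by $-y$ in the second gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Psi}]
Write $u_i^Q=s_iu_i^{e_i}$ as in Section \ref{sec:triples}, so that $e_1=1$ and $s_2=s_2(\fl)$. In each of three cases we exhibit a sheaf to which Lemma \ref{lem:compare} applies.

\emph{Case} 1: $e_2=1$. Take $\cF=\cH(A,B)$ with $A=\{\alpha,1\}$ and $B=\{u_1u_2u_3^{\pm1}\}$. These pairs are stable, and they are disjoint by \eqref{eq:dfactor}. Here $w_2=u_2$. We apply Lemma \ref{lem:mellin} to each line, and note that $\Theta$ is the union of $B$ and $\alpha B^{-1}$. With \eqref{eq:gauss} we find
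\[ \frac{m_+}{m_-}=\frac{\cG(\alpha^{-1})\,\cG(\alpha B^{-1})}{\cG(\alpha)\,\cG(B^{-1})}
=\chi_\alpha(-1)\chi_{\alpha u_2^2}(-1)\frac{\cG(\Theta)}{Q\,\cG(\alpha)^2}
=s_2\frac{\cG(\Theta)}{Q\,\cG(\alpha)^2}. \]

\emph{Case} 2: $e_3=1$. The coordinate $z'=z/(z-1)$ fixes $0$ and exchanges $1$ and $\infty$. Apply Case 1 in this coordinate, with $u_2$ and $u_3$ exchanged. The ratio of the eigenvalues of $\Phi_{z'}$ is then $s_3\,\cG(\Theta)/(Q\,\cG(\alpha)^2)$. Now $\cL_\alpha(z')=\cL_\alpha(z)\otimes\cL_\alpha(z'/z)$, and $z'/z=-1$ at $0$. So passing to $\Phi_z$ multiplies the ratio by $\chi_\alpha(-1)=s_1$. As $s_1s_3=s_2$, we again obtain $J(\fl)$.

\emph{Case} 3: $e_2=e_3=-1$. Choose a root of unity $w$ with $w^{Q-1}=s_2$, and put
\[ A_\pm=wu_2^{\pm1},\qquad B_\pm=wu_1u_3^{\pm1}. \]
Then $A_+^Q=A_-\neq A_+$ and $B_+^Q=B_-\neq B_+$. The four quotients of an element of $A$ by an element of $B$ form $\Theta^{-1}$, so $A$ and $B$ are disjoint. Also $B_+B_-/(A_+A_-)=\alpha$. Let $\cF$ be the sheaf $\cH(A,B)$ in the coordinate $z'=1-z$. It satisfies the hypotheses of Lemma \ref{lem:compare} with $w_2=w$. We compute $m_+m_-$ and $m_-$ separately. Write $\chi=\chi_{A_+}$ and $\eta=\chi_{B_+}$, both characters of $k_2^\times$. Let a bar denote conjugation over $k$, and fix $\theta\in k_2^\times$ with $\bar\theta=-\theta$.

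The sheaf $\det\cF\otimes\cL_{w^2}(z')^{-1}\otimes\cL_\alpha(z)^{-1}$ is lisse on $\mathbb A^1$ and tame at $\infty$, so it is geometrically constant. Hence $m_+m_-=\det\Phi_z=\det\Phi_{z'}$. The element $\Phi_{z'}$ exchanges the two eigenlines at $z'=0$, so $\Phi_{z'}^2$ is the scalar $-\det\Phi_{z'}$. Lemma \ref{lem:mellin}, applied over $k_2$, therefore gives
\[ -m_+m_-=\cG_2(A_-/A_+)\,\cG_2(A_+/B_+)\,\cG_2(A_+/B_-)=\cG_2(A_-/A_+)\,\cG(\Theta^{-1}). \]
The character $\chi_{A_-/A_+}=\chi^{Q-1}$ is nontrivial, and trivial on $k^\times$. Summing over the $k$-lines in $k_2$, we get $\cG_2(A_-/A_+)=-Q\chi^{Q-1}(\theta)=-Q\chi(-1)$. Moreover $\chi(-1)=\chi_{w^2}(-1)=s_2$. Thus
\begin{equation}\label{eq:det}
m_+m_-=s_2\,Q\,\cG(\Theta^{-1}).
\end{equation}

Next, $m_-$ is the eigenvalue of Frobenius on the stalk at $z'=1$. By Proposition \ref{prop:katz},
\[ m_-=-\sum_{\Nm x=\Nm y}\chi(x)\eta(y)^{-1}\psi(\Tr x-\Tr y). \]
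The evaluation of this sum is a twisted form of Gauss's summation formula, of the type studied by Helversen-Pasotto \cite{HP}. By Hilbert's Theorem 90, each pair $(x,y)$ in the sum can be written as $(v_1v_2,v_1\bar v_2)$ in exactly $Q-1$ ways. Put $\eta_1=\chi/\eta$ and $\eta_2=\chi/\eta^Q$. Both restrict to the nontrivial character $\chi_\alpha^{-1}$ on $k^\times$. The summand becomes $\eta_1(v_1)\eta_2(v_2)\psi(\Tr(v_1(v_2-\bar v_2)))$. We sum over $v_1$, and then substitute $v_2=\theta v$, so that $v_2-\bar v_2=\theta\Tr v$:
\[ m_-=\frac{\cG_2(A_+/B_+)}{Q-1}\sum_{v_2\notin k}\frac{\eta_2(v_2)}{\eta_1(v_2-\bar v_2)}
=\cG_2(A_+/B_+)\,\frac{\eta_2(\theta)}{\eta_1(\theta)}\sum_{\Tr v=1}\eta_2(v). \]
Here $\eta_2(\theta)/\eta_1(\theta)=\eta(-1)$. Grouping the terms of $\cG_2(A_+/B_-)$ by their trace shows that the last sum is $\cG_2(A_+/B_-)/\cG(\alpha^{-1})$. Hence $m_-=\pm\cG(\Theta^{-1})/\cG(\alpha^{-1})$.

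Finally, we combine this with \eqref{eq:det} and \eqref{eq:gauss}, using $\prod\Theta=\alpha^2$:
\[ \frac{m_+}{m_-}=\frac{m_+m_-}{m_-^2}=s_2\frac{Q\,\cG(\alpha^{-1})^2}{\cG(\Theta^{-1})}=s_2\frac{\cG(\Theta)}{Q\,\cG(\alpha)^2}. \qedhere \]
\end{proof}

\section{Ramification}\label{sec:hecke}

In this section, we describe $\Psi$ on inertia groups. We keep the hypotheses of Theorem \ref{thm:Psi}. Write $\langle e^{2\pi i\beta}\rangle=\beta$ for $0\leq\beta<1$. For $\tau\in\Gal(K/\Q)$, put
\[ m(\tau)=\sum_{\xi\in\tau\Theta}\langle\xi\rangle-2\langle\tau\alpha\rangle-1\in\Z. \]
Since $1\notin\Theta$ and $\alpha\ne1$, we have $m(\sigma_\infty\tau)=-m(\tau)$.

\begin{lem}\label{lem:parity}
The integer $m(\tau)$ is odd if and only if $\tau(d)>0$.
\end{lem}

\begin{proof}
For $0<\beta<1$, the number $1-e^{2\pi i\beta}$ is a positive multiple of $-ie^{\pi i\beta}$. By \eqref{eq:dfactor}, $\tau(d)$ is therefore a positive multiple of $(-1)^{m(\tau)+1}$.
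\end{proof}

Products of Gauss sums over Frobenius orbits go back to Weil \cite{Weil74}. The next lemma needs only his theorem for cyclotomic fields.

\begin{lem}\label{lem:hecke}
The function $J$ is an algebraic Hecke character of $K$ with values in $K$. It is unramified outside $N$ and has infinity type $\sum_\tau m(\tau)\tau^{-1}$. Its $\fP$-adic realization is $\Psi_\fP$.
\end{lem}

\begin{proof}
Since $\prod\Theta=\alpha^2$, the number $J(\fl)$ does not depend on $\psi$. Since $\Gamma_K$ fixes $\alpha$ and permutes $\Theta$, it follows that $J(\fl)\in K$.

By Theorem \ref{thm:Psi} and the Hasse--Davenport relation, the Frobenius values of $\Psi_\fP$ over $\Q(\zeta_N)$ are quotients of ordinary Jacobi sums, up to a power of the norm. Such Jacobi sums define algebraic Hecke characters \cite{Weil52}. So $\Psi_\fP$ is locally algebraic on an open subgroup of $\Gamma_K$, and hence on $\Gamma_K$. It therefore comes from an algebraic Hecke character of $K$ \cite[Chapter III]{SerreAb}. This character takes the value $J(\fl)$ at each $\fl\nmid Np$, so it is independent of $\fP$. Varying $p$ shows that it is unramified outside $N$.

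If $\fl$ lies above a rational prime congruent to $1$ modulo $N$, Stickelberger's theorem shows that $J(\fl)$ generates the ideal $\prod_\tau\tau^{-1}(\fl)^{m(\tau)}$. Since $\fl$ splits completely, this determines the infinity type.
\end{proof}

Let $\fQ$ be a prime of $K$. By class field theory, the restriction of $\Psi_\fP$ to inertia at $\fQ$ corresponds, up to inversion, to the character
\begin{equation}\label{eq:local}
y\mapsto\omega_\fQ(y)\prod_{\tau\,:\,\tau(\fP\cap K)=\fQ}\tau^{-1}(y)^{m(\tau)}
\end{equation}
of the local units. Here $\omega_\fQ$ takes values in the roots of unity of $K$, does not depend on $\fP$, and is trivial if $\fQ\nmid N$.

We control $\omega_\fQ$ by comparing two branch points.

\begin{prop}\label{prop:coprime}
In the situation of Theorem \textup{A(c)}, suppose that $a,b,c$ are pairwise coprime. Then $\eps$ is unramified above every prime $\ell\neq p$.
\end{prop}

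\begin{proof}
Write $(n_1,n_2,n_3)=(a,b,c)$. At least two of the $n_i$ are odd, and for these $t_i\in\Q(t_i^2)^\times$. So $E=\Q(t_1,t_2,t_3)$, and the characters $s_i$ are trivial. We may place any of the three branch points at $0$. The resulting CM fields are $K_i=E(\zeta_{2n_i})$.

The roots of unity in $K_i$ are the powers of $\zeta_{2n_i}$. Indeed, choose $n\equiv1\pmod{2n_i}$ with $n\equiv-1\pmod{2abc/n_i}$. Then $K_i\subseteq\Q(\zeta_{2abc})$ is fixed by $\zeta_{2abc}\mapsto\zeta_{2abc}^n$, and $\gcd(n-1,2abc)=2n_i$.

Let $\mathcal B$ be the quaternion algebra over $E$ with basis $1,g_1,g_2,g_1g_2$. Let $\fr\nmid\ell$ be a prime of $E$, and form $\rho$ at a prime above $\fr$. By \eqref{eq:rho}, its image normalizes $\mathcal B_\fr$, so it lies in $\mathcal B_\fr^\times/E_\fr^\times$. The reduced norm of $\rho$ is trivial on $\pi$ and defines a character
\[ \nu_\fr:\Gamma_E\to E_\fr^\times/E_\fr^{\times2}. \]
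We may compute $\nu_\fr$ with any section of $\pi\rtimes\Gamma_E\to\Gamma_E$, in particular with the Puiseux section at any branch point.

Let $\sigma\in\Gamma_E$ lie in an inertia group above $\ell$. Choose indices $i\neq i'$ with $\ell\nmid n_in_{i'}$ and $n_i$ odd. Then $\sigma$ fixes $K_i$ and $K_{i'}$. By \eqref{eq:local}, the character $\Psi$ formed at the $i$th branch point takes a value $\zeta_{2n_i}^{\,v}$ at $\sigma$, and this value is the same at all primes of the coefficient field not above $\ell$. Identify $K_i$ with $E(g_i)\subset\mathcal B$. Then $\diag(\zeta_{2n_i}^{\,v},1)$ is the class of $(1+\zeta_{2n_i})^v$, whose reduced norm is $\lambda_{4n_i}^{2v}$. Define $v'$ in the same way at $i'$. Both $\lambda_{4n_i}^{2v}$ and $\lambda_{4n_{i'}}^{2v'}$ represent $\nu_\fr(\sigma)$, for every $\fr\nmid\ell$. Their product is thus a square in almost all completions of $E$, and so
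\[ \lambda_{4n_i}^{v}\lambda_{4n_{i'}}^{v'}\in E^\times. \]

Consider the cyclotomic automorphism which inverts the roots of unity of order dividing a power of $n_i$ and fixes those of order prime to $n_i$. It fixes $E$ and $\lambda_{4n_{i'}}$, and it negates $\lambda_{4n_i}$. Hence $v$ is even, and $\zeta_{2n_i}^{\,v}$ has order dividing $n_i$. Now apply \eqref{eq:eps} at the $i$th branch point. The exponent there is divisible by $n_i$, so $\eps(\sigma)=1$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

In this section, we assemble the preceding results.

\begin{proof}[Proof of Theorem A]
The first assertions and part (a) are contained in Proposition \ref{prop:moduli}. Part (c) follows from \eqref{eq:eps} and Theorem \ref{thm:Psi}, since $N\mid 2abc$. The uniqueness of $\eps$ follows from the Chebotarev density theorem.

In part (b), some $h_i$ is unipotent. The group $G$ has two classes of nontrivial unipotent elements, and they are exchanged by $\PGL_2(\F_q)\setminus G$. By \eqref{eq:branch}, $\eps(\sigma)=1$ if and only if $h_i^{\kappa(\sigma)}$ is conjugate to $h_i$ in $G$. This holds if and only if $\kappa(\sigma)$ modulo $p$ is a square in $\F_q$.
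\end{proof}

\begin{proof}[Proof of Theorem B]
The conjugate of $f$ by $\sigma$ has field of moduli $\sigma(M)$ and parameters $\sigma^{-1}u$. By \eqref{eq:eps}, $\sigma(M)$ is real if and only if $-\sigma^{-1}(d)$ is a square modulo $\fp$. This proves (a). Part (c) follows from Theorem \ref{thm:Psi} and Proposition \ref{prop:coprime}.

For (b), note that $K$ is unramified at $p$. The lifts of the $h_i$ lie in $\SL_2(\F_q)$, so $u_i^q=u_i^{\pm1}$ for all $i$, and $u_1^q=u_1^e$. Thus $e_1(\Frob_\fp)=e$. In other words, the primes of $E$ above $p$ split in $K$ if $e=1$ and are inert if $e=-1$. Let $\fQ\mid\fq$ be a prime of $K$. By \eqref{eq:eps} and \eqref{eq:local}, the character $\eps$ is given on the units at $\fQ$ by
\[ y\mapsto\prod_{\tau\,:\,\tau(\fP\cap K)=\fQ}\tau^{-1}(y)^{m(\tau)(q-e)/2}\bmod\fP. \]

Let $\sigma\in\Gal(E/\Q)$ satisfy $\sigma\fp=\fq$. If $e=1$, exactly one $\tau$ in the product restricts to $\sigma$. It contributes the $m(\tau)$th power of the quadratic character of the residue field of $\fQ$. If $e=-1$, both extensions $\tau$ and $\sigma_\infty\tau$ occur, and $\sigma_\infty$ acts on the residue field $\F_{q^2}$ as the $q$th power. Together they contribute $\tau^{-1}(y)^{m(\tau)(1-q^2)/2}$, which is again the $m(\tau)$th power of the quadratic character. Now apply Lemma \ref{lem:parity}.
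\end{proof}

\begin{cor}\label{cor:prime}
Let $G=\PSL_2(\F_q)$ with $q\geq7$ odd. If $p\nmid abc$, then some conjugate of $d$ is positive. If $q=p$, then $[M:E]=2$ for all $(a,b,c)$.
\end{cor}

\begin{proof}
Suppose that $p\nmid abc$ and that $d$ is totally negative. Over the totally real field $\Q(t_1,t_2,t_3)$, the $g_i$ generate a quaternion algebra. It has anticommuting generators $2g_1-t_1$ and $j$, with squares $t_1^2-4$ and $d$, so it is totally definite. The $g_i$ are units of norm $1$ in an order, and therefore generate a finite subgroup of $\SL_2(\C)$. No such group has $G$ as a quotient, and this proves the first statement.

If $q=p$, the primes $\sigma\fp$ for $\sigma\in\Gal(E/\Q)$ are distinct. So $M/E$ is ramified above $p$, by Theorem B(b) if $p\nmid abc$ and by Theorem A(b) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem C]
The triple $(-\delta_a,\delta_b,\delta_c)$ is irreducible and has traces $t_i$. At most one of $a,b,c$ equals $2$. So $u$ is admissible, $\alpha\neq1$, and we may take this triple to be \eqref{eq:normal}. Let $\rho_\fP$ be given by Proposition \ref{prop:rho}. Parts (a) and (b) follow from that proposition and Theorem \ref{thm:Psi}.

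The representations $\rho_0$ combine to a surjection $\pi\to\widehat\Delta$. The sign $s_\sigma$ in \eqref{eq:rho} is independent of $\fP$. Hence conjugation by $\sigma$ on $\pi$ induces conjugation by $\rho(\sigma)$ on $\widehat\Delta$. The function field of $X_H$ is the subfield of $\Omega$ fixed by the preimage of $H$. So $\sigma$ carries it to the function field of $X_{\rho(\sigma)H\rho(\sigma)^{-1}}$, which proves (c). Part (d) follows from the formula for $\phi^\sigma$ in Section \ref{sec:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $G=\PSL_2(\F_q)$. Suppose first that a $G$-Galois cover over $\Q$ has branch points $P_1,P_2,P_3$. Let $L$ be the field they generate, so that $\Gal(L/\Q)\leq S_3$. Moving the $P_i$ to $0,1,\infty$ gives a $G$-Galois \Belyi\ map $f$ over $L$. Thus $E\subseteq M\subseteq L$. Since $E/\Q$ is abelian, we get $[E:\Q]\leq3$, and $r$ divides this degree.

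The conjugate of $f$ by $\sigma\in\Gamma_\Q$ is the composite of $f$ with an automorphism of $U$, determined by the action of $\sigma$ on the $P_i$. By Lemma \ref{lem:inv}, $\sigma$ permutes the $t_i^2$ accordingly and fixes $t_1t_2t_3$. In particular $d\in\Q$, and $E$ is generated by the $t_i^2$.

\emph{Case} $r=3$. Then $E=M=L$ is a cyclic cubic field in which $p$ is inert. The $t_i^2$ are permuted cyclically, so none is rational, and $p\nmid abc$. Suppose that $p$ is odd. By Corollary \ref{cor:prime} we have $d>0$. The set in Theorem B(b) then has three elements, so $M\neq E$. This contradiction shows that $q=8$.

\emph{Case} $r=2$. Then $p$ is inert in the quadratic field $E$, and some $h_i$ has order $5$, $8$, $10$, or $12$, prime to $p$. If the order is $8$, then $E=\Q(\sqrt2)$ and $t_i^2=2\pm\sqrt2$. Its norm $2$ is not a square modulo $p$. So $t_i^2$ is not a square in $\F_q$, contrary to $h_i\in G$. Hence $E=\Q(\sqrt5)$ or $\Q(\sqrt3)$.

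\emph{Case} $r=1$. We may assume $p\geq7$, so that $[M:E]=2$ by Corollary \ref{cor:prime}. The field $L$ has no quartic subfield, and if it has degree $6$ it has no Galois cubic subfield. So $E=\Q$, and $M$ is the quadratic subfield of $L$. Number the $P_i$ so that some $\sigma$ acting nontrivially on $M$ exchanges $P_1$ and $P_2$. Then $t_1^2=t_2^2$, and we may choose signs so that $t_1=t_2$. This number is nonzero by admissibility, so $t_3\in\Z$.

The conjugate of $f$ by $\sigma$ is $1-f$, whose monodromy on $(\gamma_1,\gamma_2)$ is $(h_2,h_1)$. So no element of $G$ conjugates $(h_1,h_2)$ to $(h_2,h_1)$. On the other hand, the matrix $g=g_1+g_2-t_1$ satisfies
\[ gg_1=g_2g,\qquad gg_2=g_1g,\qquad \det g=2-t_3. \]
It is invertible modulo $\fP$, because $d=(2-t_3)(t_1^2-2-t_3)$. Applying this to the lifts of the $h_i$ in $\SL_2(\F_p)$, we see that $2-t_3\in\{1,2,3,4\}$ is not a square modulo $p$. Hence $p\not\equiv\pm1\pmod{24}$.

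We turn to existence. The following realizations with three branch points are found in \cite[Chapters 4, 7, and 8]{TGT}. For (a), one has Shih's covers of types $(2,p,p)$ and $(3,p,p)$. For (c), one has the cover of type $(9,9,9)$. For $q=4$ and $9$, the groups are $A_5$ and $A_6$, and one uses Hilbert's covers.

It remains to treat (b) for $p\geq5$. If $p$ is inert in $\Q(\sqrt5)$, take $u=(\zeta_5,\zeta_5^2,1)$. If $p$ is inert in $\Q(\sqrt3)$, take $u=(\zeta_{24},\zeta_{24}^5,1)$. Then $E$ is the quadratic field in question, and $d=5$ or $2$. The $t_i$ reduce into $\F_q$, while $t_1^2$ does not reduce into $\F_p$. By \cite[Theorem 1]{Macbeath} there is a triple in $\SL_2(\F_q)$ with these traces. It is irreducible, and its third member has order $p$. By Dickson's classification \cite[II.8.27]{Huppert}, its image generates $G$.

Move the branch points of the resulting cover so that $P_1,P_2$ are conjugate points of $\PP^1(E)$ and $P_3$ is rational. The nontrivial automorphism of $E$ exchanges $t_1^2$ and $t_2^2$ and fixes $t_1t_2t_3$. So every Galois conjugate of the cover has the same branch points and the same invariant. It also has the same unipotent class at $P_3$, since $\F_p^\times\subseteq\F_q^{\times2}$. The two monodromy triples are therefore conjugate by an element of $\PGL_2(\F_q)$ which preserves a unipotent class of $G$, that is, by an element of $G$. So the field of moduli is $\Q$. As $G$ has trivial center, the $G$-Galois cover descends to $\Q$.
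\end{proof}

\section{Examples}\label{sec:examples}

In this section, we apply Theorem B to some of the curves $X(a,b,c;\fp)$ of \cite[Theorem A]{CV}. For these we may take $u=(-\zeta_{2a},\zeta_{2b},\zeta_{2c})$. Put $\varphi=(1+\sqrt5)/2$.

\begin{exm}
Let $(a,b,c)=(3,5,6)$ and $p=11$. Then $E=\Q(\sqrt3,\sqrt5)$ and $d=\varphi(\varphi+\sqrt3)$. Let $\fp$ be the prime with $\sqrt3\equiv6$ and $\sqrt5\equiv7$. We list $\sigma\in\Gal(E/\Q)$ by its signs on $(\sqrt3,\sqrt5)$:
\[ \begin{array}{c|cccc}
\sigma&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
\text{sign of }\sigma(d)&+&-&-&+\\
-\sigma(d)\bmod\fp&4&9&8&6
\end{array} \]
Among the four primes above $11$, exactly two ramify in $M$, namely $\fp$ and its conjugate under $(-,-)$. The field $M$ is real exactly above the places where $\sqrt3>0$.

Sijsling and Voight \cite{SV} computed equations for a degree $11$ quotient of this cover; see also the final example of \cite{CV}. They found the field obtained from $E$ by adjoining a square root of
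\[ 4\sqrt3+\frac{11+\sqrt5}{2}. \]
This number has norm $11^2$ and lies in the two primes just named. It is positive exactly where $\sqrt3>0$, in agreement with Theorem B.
\end{exm}

\begin{exm}
Let $(a,b,c)=(2,3,13)$, a nonarithmetic triple, and let $p\nmid78$. Then $E=\Q(\lambda_{13})$, which has narrow class number $1$, and $d=\lambda_{13}-1$. We have $\sigma(d)>0$ only for $\sigma=1$ and for the generator $\sigma_2$ of $\Gal(E/\Q)$ induced by $\zeta_{13}\mapsto\zeta_{13}^2$.

If $p\equiv\pm2,\pm6\pmod{13}$, then $\sigma_2\fp=\fp$. So $M/E$ is unramified at all finite primes, and $M=E$. Thus $\PSL_2(\F_{p^6})$ is realized regularly over $\Q(\lambda_{13})$. For all other $p$, the field $M$ is the unique quadratic extension of $E$ with relative discriminant $\fp\cdot\sigma_2\fp$.
\end{exm}

\begin{exm}
Let $(a,b,c)=(3,3,5)$ and $p=11$. Then $E=\Q(\sqrt5)$ and $d=\sqrt5$. So $M/E$ is ramified at $\fp$ and unramified at the other prime above $11$. Suppose that it were unramified at all remaining finite primes. The unit $1-\varphi$ is negative only at the identity embedding, so Artin reciprocity would give
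\[ 1=\leg{1-\varphi}{\fp}\leg{-\sqrt5}{\fp}=\leg{(5-\sqrt5)/2}{\fp}. \]
But $(5-\sqrt5)/2$ is congruent to $6$ or $10$ modulo $\fp$, and neither is a square modulo $11$. Hence $M/E$ ramifies at some prime dividing $30$.
\end{exm}

\end{document}
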